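\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ch}{\C[[\hbar]]}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
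\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Quantum conjugacy classes of $G_2$\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baranov, Mudrov and Ostapenko quantized each semisimple conjugacy class of the group $G_2$
by operators on a highest weight module over $U_q(\g)$, and found generators of its
annihilator. We give a short proof of their theorem that treats all classes at once.
Explicit singular vectors and the case analysis of stabilizers are replaced by a comparison
of weight multiplicities in the joint eigenspaces of two commuting operators.
\end{abstract}

{\small \underline{Mathematics Subject Classifications}: 17B37, 81R50, 81R60.}

{\small \underline{Key words}: Quantum groups, conjugacy classes, Verma modules, minimal polynomial.}

\tableofcontents

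\section{Introduction}
A semisimple conjugacy class of a simple algebraic group $G$ is cut out by the minimal
polynomial of a matrix and the values of invariant functions. To quantize the class, one may
deform these equations so that they hold in a highest weight module over the quantum group.
Such operator realizations go back to Donin, Gurevich and Shnider \cite{DGS}. They were
developed for classical groups by Mudrov \cite{M1} and by Ashton and Mudrov \cite{AM}.
Baranov, Mudrov and Ostapenko \cite{BMO} obtained them for $G=G_2$. Their main theorem is
Theorem \ref{main} below, and we know of no other proof of it. The later approach of \cite{M3},
through extremal projectors and Shapovalov elements, is carried out for the classical types.

The hard step is to show that the quantum coordinate matrix $\Q$ satisfies the deformed minimal
polynomial on $V\tp M_\la^\k$. Here $V=\C^7$, and $M_\la^\k$ is the quotient of a Verma module
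$M_\la$ by submodules $M_{\la-\gm}$, where $\gm$ runs over the simple roots of the stabilizer
$\k$. These roots need not be simple for $\g$, so $M_\la^\k$ need not be parabolically induced.
In Sections 5--9 and the appendix of \cite{BMO}, this step is done by computing singular vectors
from the inverse Shapovalov form and removing their zeros and poles, separately for each type
of $\k$.

We compute no singular vectors. Instead we split $V\tp M_\la$ into joint generalized eigenspaces
of $\Q$ and its q-trace. Some of them are Verma modules, on which $\Q$ is scalar with one of the
required eigenvalues. Each of the others lies in some $V\tp M_{\la-\gm}$ for dimension reasons,
so it disappears in the quotient. This argument takes about a page and is the same for Levi,
pseudo-Levi and borderline classes.

The cancellation we use is modelled on Jantzen's translation to a wall \cite{J}. For scalar
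parabolic Verma modules over $U(\g)$, minimal polynomials were related to characters of tensor
products by Oda and Oshima \cite{OO}. The tangent space argument of Section \ref{secCCC} is a
variant of \cite[Corollary 2.2]{BMO}, and the passage from the minimal polynomial to the
quantization theorem follows \cite{M1}. We prove both in full. The new part is
Section \ref{secMod}. No result of \cite{BMO} is assumed.

The paper is organized as follows. Section \ref{secCCC} gives the classical equations of a class.
Section \ref{secQUEA} lists the standard facts on quantum groups that we need. The theorem is
stated in Section \ref{secQCC} and derived there from a decomposition of $V\tp M^\k_\la$, which is
established in Section \ref{secMod}. The Appendix recalls the proofs of two of the standard facts.

Our conventions are these.
\begin{itemize}
\item We put $q=e^\hbar$ and $\F=\C((\hbar))$. The subscript $0$ marks the image modulo $\hbar$.
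\item An equivariant quantization of a $G$-algebra $B$ is a $U_\hbar(\g)$-module algebra that is
free over $\Ch$ and reduces to $B$ modulo $\hbar$. The theorem is proved in this sense in
\cite{BMO}, where our $\C_\hbar[G]$ is denoted by $\C_q[G]$.
\item The value of a character $\mu$ at a point $t$ of a torus is written $t^\mu$.
\end{itemize}

\section{Semisimple conjugacy classes of $G_2$}
\label{secCCC}
Let $G$ be the complex group of type $G_2$, with Lie algebra $\g$, maximal torus $T$ and Weyl
group $W$. Its root system $\Rm$ consists of $\pm\ve_i$ and $\ve_i-\ve_j$, where
$$
\ve_1+\ve_2+\ve_3=0,\qquad (\ve_i,\ve_i)=2,\qquad (\ve_i,\ve_j)=-1\quad (i\neq j).
$$
Fix a positive system $\Rm^+$ with simple roots $\al,\bt$ and half-sum $\rho$. The root lattice
$\Gamma$ is the character lattice of $T$. The faithful module $V=\C^7$ has the set of weights
$\La=\{0,\pm\ve_1,\pm\ve_2,\pm\ve_3\}$, all of multiplicity one. Observe that
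\begin{equation}
\label{diff}
\mbox{two distinct elements of $\La$ differ by a root, unless they are opposite.}
\end{equation}

Fix $t\in T$, with conjugacy class $O_t$ and centralizer $\k\subset\g$. The root system of $\k$ is
$\Rm_\k=\{\dt\in\Rm:\ t^\dt=1\}$. Let $\Pi_\k$ be the basis and $\rho_\k$ the half-sum of
$\Rm^+_\k=\Rm_\k\cap\Rm^+$, and put
$$
\La^\k=\{\nu\in\La:\ \nu+\gm\notin\La\ \mbox{ for all }\gm\in\Pi_\k\}.
$$
As the multiplicities are one, each root string in $\La$ carries an irreducible
$\mathfrak{sl}(2)$-module. Hence $\La^\k$ is the set of highest weights of $V$ as a $\k$-module,
and $\nu+\dt\notin\La$ for $\nu\in\La^\k$, $\dt\in\Rm_\k^+$.

\begin{lemma}
\label{spec}
The eigenvalues of $t$ on $V$ are $t^\nu$, $\nu\in\La^\k$. If $t^\nu=t^{\nu'}$ for distinct
$\nu,\nu'\in\La^\k$, then $\nu'=-\nu$ and $(\rho_\k,\nu)=0$.
\end{lemma}
\begin{proof}
The first claim holds because $t$ commutes with $\k$. If $\nu-\nu'$ were a root, it would lie in
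$\Rm_\k$, and one of $\nu,\nu'$ would not be $\k$-highest. So $\nu'=-\nu$ by (\ref{diff}). Both
$\pm\nu$ are $\k$-dominant, hence orthogonal to $\Rm_\k$.
\end{proof}

Let $p_0$ be the minimal polynomial of $t$ on $V$, and $\ch_E$ the character of a $G$-module $E$.

\begin{propn}
\label{classical}
The ideal $I(O_t)\subset\C[G]$ of the class is generated by the entries of the matrix function
$g\mapsto p_0(g)$ and by the functions $\ch_E-\ch_E(t)$, for irreducible $E$.
\end{propn}
\begin{proof}
These functions define a $G$-stable subscheme $X\subset G$ containing $O_t$. Its points are
semisimple, since $p_0$ has simple roots. Characters separate semisimple classes \cite[\S 6]{St},
so $X=O_t$ as a set.

Identify $T_tG$ with $\g=\k\oplus(1-\Ad_t^{-1})\g$ by left translation. The second summand is
$T_tO_t$. If $\xi\in\k$ is tangent to $X$, then $\xi$ commutes with $t$, and differentiating
$p_0(g)=0$ gives $p_0'(t)\,t\,\xi=0$. The matrix $p_0'(t)\,t$ is invertible, so $\xi=0$. Thus
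$T_tX=T_tO_t$, and $X$ is smooth at $t$. By homogeneity $X$ is reduced.
\end{proof}

\section{Quantized universal enveloping algebra}
\label{secQUEA}
Let $U_q(\g)$ be the Drinfeld--Jimbo algebra over $\F$, with generators $e_{\pm\al}$, $e_{\pm\bt}$
and $q^{h_\eta}$, $\eta\in\Gamma$. Let $U_\hbar(\g)$ be its $\hbar$-adic version \cite{CP}.
As in \cite{BMO}, the coproduct is
$$
\Delta(e_\dt)=e_\dt\tp1+q^{h_\dt}\tp e_\dt,\qquad
\Delta(e_{-\dt})=1\tp e_{-\dt}+e_{-\dt}\tp q^{-h_\dt},\qquad \dt=\al,\bt.
$$
The universal R-matrix then has the form $\Ru=q^{\sum_i h_i\tp h_i}(1+\ldots)$. Here $\{h_i\}$ is
an orthonormal basis of the Cartan subalgebra, and the omitted terms of
$U_q(\g_-)\tp U_q(\g_+)$ have non-zero weight in each factor.

\subsection{The algebra $\C_\hbar[G]$}
We use the same letter for a finite-dimensional $G$-module $E$ and for its quantization over
$\Ch$, with representation $\pi_E$. Put
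$$
\Q_E=(\pi_E\tp\id)(\Ru_{21}\Ru),\qquad
\tau_E=\Tr\bigl(\pi_E(q^{2h_\rho})\Q_E\bigr),\qquad \Q=\Q_V,\qquad \tau=\tau_V.
$$
The matrix $\Q_E$ commutes with the coproduct, and $\tau_E$ is central in $U_q(\g)$ \cite{D}.
Let $\A=\C_\hbar[G]\subset U_q(\g)$ be the $\Ch$-algebra generated by the entries of $\Q$.
Its basic properties are as follows; see \cite{JL}, \cite[Sections 6--7]{M1} and \cite{M2}.
\begin{itemize}
\item[(A1)] The entries of the $\Q_E$, for irreducible $E$, form a basis of $\A$. Products of
entries of $\Q_E$ and $\Q_{E'}$ have the same span as the entries of $\Q_{E\tp E'}$. With the
adjoint action, $\A$ is an equivariant quantization of $\C[G]$, and the entries of $\Q_E$ reduce
to the matrix coefficients of $E$. Every submodule of $\A$ is the direct sum of its isotypic
components.
\item[(A2)] The center $\Zc$ of $\A$ is its subalgebra of invariants. It has the basis $\tau_E$,
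for irreducible $E$.
\item[(A3)] Each isotypic component of $\A$ is a finitely generated $\Zc$-module.
\end{itemize}

\subsection{Verma modules}
A weight $\mu$ is a character $q^{h_\eta}\mapsto q^{(\mu,\eta)}\in\F^\times$, written additively.
Let $M_\mu$ be the Verma module with highest vector $v_\mu$. In any non-zero quotient of $M_\mu$,
let $\epsilon_\mu(a)$ be the coefficient of $v_\mu$ in $av_\mu$. The form of $\Ru$ gives
\begin{equation}
\label{hc}
(\id\tp\epsilon_\mu)(\Q_E)=\pi_E(q^{2h_\mu}),\qquad
\tau_Ev_\mu=\sum_\eta\dim E[\eta]\,q^{2(\mu+\rho,\eta)}\,v_\mu .
\end{equation}
We need two more facts, valid for every $\mu$.
\begin{itemize}
\item[(V1)] The module $V\tp M_\mu$ has a $\Q$-stable filtration with quotients $M_{\mu+\eta}$,
$\eta\in\La$. On the quotient $M_{\mu+\eta}$, the operator $\Q$ is the scalar
$q^{2(\mu+\rho,\eta)+(\eta,\eta)-12}$.
\item[(V2)] If $\gm\in\Rm^+$ and $q^{2(\mu+\rho,\gm)}=q^{(\gm,\gm)}$, then $M_\mu$ has a singular
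vector of weight $\mu-\gm$. Any such vector generates a copy of $M_{\mu-\gm}$.
\end{itemize}
The filtration in (V1) is the usual one \cite{BGG}. The scalar comes from Drinfeld's expression
of $\Ru_{21}\Ru$ through the quantum Casimir element \cite{D}, see \cite[Proposition 4.1]{M1}.
The number $12$ is $(\nu,\nu+2\rho)$ for the highest weight $\nu$ of $V$. The assertion is
polynomial in $q^{\pm(\mu,\al)}$ and $q^{\pm(\mu,\bt)}$, so it extends from integral $\mu$ to all
$\mu$. Fact (V2) is a consequence of \cite{DCK}. Proofs of (A3) and (V2) are recalled in the
Appendix.

\section{Quantum conjugacy classes}
\label{secQCC}
Deform the point $t$ to $s=tq^{2\rho_\k}$, and choose a weight $\la$ with $q^{2(\la+\rho)}=s$:
$$
q^{2(\la+\rho,\eta)}=s^\eta=t^\eta q^{2(\rho_\k,\eta)},\qquad \eta\in\Gamma.
$$
For every root $\dt$ we have
\begin{equation}
\label{reg}
s^\dt\neq1,\qquad\qquad s^\dt=q^{(\dt,\dt)}\iff\dt\in\Pi_\k.
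\end{equation}
Indeed, either of the equalities $s^\dt=1$, $s^\dt=q^{(\dt,\dt)}$ forces $\dt\in\Rm_\k$ modulo
$\hbar$. Then $s^\dt=q^{m(\dt,\dt)}$, where $m=(\rho_\k,\dt^\vee)$ is the height of the coroot
$\dt^\vee$ in $\Rm_\k^\vee$. This height is never $0$, and it is $1$ exactly for $\dt\in\Pi_\k$.

By (V2) and (\ref{reg}), there is a submodule $M_{\la-\gm}\subset M_\la$ for each $\gm\in\Pi_\k$.
The module attached to $t$ in \cite{BMO} is
$$
M^\k_\la=M_\la\Big/\sum_{\gm\in\Pi_\k}M_{\la-\gm}.
$$
It is non-zero, since $\la$ is not a weight of any $M_{\la-\gm}$. By (\ref{hc}), the center $\Zc$
acts on it by the character
$$
\chi_\la\colon\Zc\to\Ch,\qquad \chi_\la(\tau_E)=\ch_E(s).
$$
For $\nu\in\Gamma$ put\footnote{For $\nu=\nu_j\in\La$ this is the eigenvalue $x_j$ of \cite{BMO}.
The term $2(\rho,\nu_1)$ is misprinted with a plus sign in Section 4 of the arXiv version;
compare the list of eigenvalues in its Section 6.}
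$$
x_\nu=s^\nu q^{(\nu,\nu)-12},\qquad\mbox{and let}\qquad p(z)={\prod_{\nu\in\La^\k}}'(z-x_\nu),
$$
where the prime means that repeated factors are taken once. We have $x_\nu\equiv t^\nu$ modulo
$\hbar$. By Lemma \ref{spec}, if $t^\nu=t^{\nu'}$ for $\nu,\nu'\in\La^\k$, then $x_\nu=x_{\nu'}$.
Hence $p$ reduces modulo $\hbar$ to the minimal polynomial $p_0$ of $t$.

\begin{thm}[{\cite[Theorem 4.1]{BMO}}]
\label{main}
Let $t$ be any point of $T$.
\begin{itemize}
\item[i)] The image $\C_\hbar[O_t]$ of $\C_\hbar[G]$ in $\End(M^\k_\la)$ is an equivariant
quantization of $\C[O_t]$.
\item[ii)] The minimal polynomial of $\Q$ on $V\tp M^\k_\la$ is $p$. The kernel of
$\C_\hbar[G]\to\C_\hbar[O_t]$ is generated by $\ker\chi_\la$ and the entries of $p(\Q)$.
\item[iii)] This kernel, and hence $\C_\hbar[O_t]$, depends only on the $W$-orbit of $t$.
\end{itemize}
\end{thm}
\begin{proof}
Proposition \ref{key} below shows that $p$ is the minimal polynomial of $\Q$ on $V\tp M^\k_\la$.
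Let $\Nc\subset\A$ be the annihilator of $M^\k_\la$, and let $\Jc$ be the ideal generated by
$\ker\chi_\la$ and the entries of $p(\Q)$. Then $\Jc\subset\Nc$. We claim that the images of
these ideals in $\C[G]$ satisfy
\begin{equation}
\label{chain}
I(O_t)\subset\Jc_0\subset\Nc_0\subset I(O_t).
\end{equation}
The first inclusion is Proposition \ref{classical}. For the last one, (\ref{hc}) and (A1) give
$\epsilon_\la(a)\equiv a_0(t)$ modulo $\hbar$ for all $a\in\A$. As $\epsilon_\la(\Nc)=0$, the
functions in $\Nc_0$ vanish at $t$. An annihilator is stable under the adjoint action, so $\Nc_0$
is $G$-stable and vanishes on all of $O_t$.

Since $\hbar$ is invertible on $M^\k_\la$, the algebra $\A/\Nc$ has no torsion. Therefore
$\Nc_0=\Jc_0$ implies $\Nc=\Jc+\hbar\Nc$, and so
$$
\Nc/\Jc\subset\bigcap_n\hbar^n(\A/\Jc).
$$
The matrix $p(\Q)$ commutes with the coproduct, so its entries span a submodule of $\A$. Thus
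$\Jc$ is a submodule, and $\A/\Jc$ is the direct sum of its isotypic components. They are finitely
generated over $\Ch$ by (A3), because $\Zc$ acts on $\A/\Jc$ through $\chi_\la$. Hence the
intersection above is zero and $\Nc=\Jc$, which proves ii). Now $\A/\Nc$ is a direct sum of
finitely generated torsion-free $\Ch$-modules, so it is free. By (\ref{chain}) it reduces to
$\C[O_t]$. This proves i).

Let $t'=wt$ with $w\in W$, and mark the data of $t'$ by primes. Reflections in the roots of $\k$
fix $t$, so we may choose $w$ with $w\Rm_\k^+=\Rm_{\k'}^+$. Then $s'=ws$,
$\La^{\k'}=w\La^\k$ and $x'_{w\nu}=x_\nu$. Hence $t$ and $t'$ give the same polynomial $p$ and
the same central character, and iii) follows from ii).
\end{proof}

\section{Module structure of $V\tp M^\k_\la$}
\label{secMod}
For any $U_q(\g)$-module $N$, both $\Q$ and the central element $\tau$ act on $V\tp N$ by module
endomorphisms. They commute with each other and with the maps induced by homomorphisms $N\to N'$.
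For $\nu\in\Gamma$ put
$$
y_\nu=\sum_{\eta\in\La}s^\eta q^{2(\nu,\eta)},\qquad c_\nu=(x_\nu,y_\nu)\in\F^2.
$$
By (\ref{hc}), $\tau$ acts on $M_{\la+\nu}$ by $y_\nu$.

\subsection{Separation of weights}
\begin{lemma}
\label{sep}
If $c_\nu=c_{\nu'}$ for distinct $\nu,\nu'\in\La$, then $\{\nu,\nu'\}=\{0,-\gm\}$ with
$\gm\in\Pi_\k$.
\end{lemma}
\begin{proof}
If $\nu'=0$, then $x_\nu=x_0$ reads $s^{-\nu}=q^{(\nu,\nu)}$. So $-\nu\in\Pi_\k$ by (\ref{reg}).

Suppose that both weights are non-zero. Then $x_\nu=x_{\nu'}$ reads $s^{\nu-\nu'}=1$. By
(\ref{diff}) and (\ref{reg}), $\nu'=-\nu$ and $s^\nu=-1$. We may assume $\nu=\ve_1$. With
$a=s^{\ve_2}$ we have $s^{\ve_3}=-a^{-1}$, so $a\neq\pm1$ by (\ref{reg}). But
$$
y_{\pm\ve_1}=1-q^4-q^{-4}\mp(a-a^{-1})(q^2-q^{-2}),
$$
and hence $y_\nu\neq y_{\nu'}$, a contradiction.
\end{proof}

\subsection{Decomposition of $V\tp M^\k_\la$}
\begin{propn}
\label{key}
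The module $V\tp M^\k_\la$ is a direct sum of non-zero highest weight modules, one of highest
weight $\la+\nu$ for each $\nu\in\La^\k$. On this summand $\Q$ is the scalar $x_\nu$.
\end{propn}
\begin{proof}
By (V1), $V\tp M_\la$ is filtered by the modules $M_{\la+\nu}$, $\nu\in\La$, and $(\Q,\tau)$ acts
on $M_{\la+\nu}$ by $c_\nu$. For $\gm\in\Pi_\k$, the submodule $V\tp M_{\la-\gm}$ is filtered by
the modules $M_{\la+\nu}$, $\nu\in\La-\gm$. Here too $(\Q,\tau)$ acts on $M_{\la+\nu}$ by $c_\nu$.
Indeed, (V1) with $\mu=\la-\gm$ and $\eta=\nu+\gm$ gives the eigenvalue
$$
s^{\nu+\gm}q^{-2(\gm,\nu+\gm)+(\nu+\gm,\nu+\gm)-12}=x_\nu\,s^\gm q^{-(\gm,\gm)}=x_\nu .
$$

For $c\in\F^2$, let $Y_c\subset V\tp M_\la$ and $Y_c^\gm\subset V\tp M_{\la-\gm}$ be the joint
generalized eigenspaces of $(\Q,\tau)$. They are submodules, $Y_c^\gm\subset Y_c$, and
$$
V\tp M^\k_\la=\bigoplus_c\ \Bigl(Y_c\Big/\sum_{\gm\in\Pi_\k}Y_c^\gm\Bigr).
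$$
The modules $Y_c$ and $Y^\gm_c$ are filtered by the $M_{\la+\nu}$ with $\nu$ in, respectively,
$$
S_c=\{\nu\in\La:\ c_\nu=c\}\qquad\mbox{and}\qquad S_c^\gm=\{\nu\in\La-\gm:\ c_\nu=c\}.
$$
By Lemma \ref{sep}, a non-empty $S_c$ is either a single weight or a pair $\{0,-\gm\}\subset\La$
with $\gm\in\Pi_\k$. Such a pair lies in $\La-\gm$, because $\La=-\La$. By definition, a weight of
$\La$ lies in some $\La-\gm$ if and only if it is not in $\La^\k$. This leaves two cases.

\emph{Case 1: $S_c\subset\La-\gm$ for some $\gm\in\Pi_\k$.} Then $S_c\subset S_c^\gm$, so each
weight space of $Y^\gm_c$ has at least the dimension of the same weight space of $Y_c$. These
dimensions are finite and $Y^\gm_c\subset Y_c$. Hence $Y^\gm_c=Y_c$, and $c$ contributes nothing
to $V\tp M^\k_\la$.

\emph{Case 2: $S_c=\{\nu\}$ with $\nu\in\La^\k$.} Then $Y_c\simeq M_{\la+\nu}$, and $\Q$ acts on
it by $x_\nu$. For $\gm\in\Pi_\k$ and $\nu'\in S^\gm_c$, the weight $\la+\nu'$ occurs in
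$M_{\la+\nu}$ and $\nu'\neq\nu$, so $\nu'<\nu$. Thus $\la+\nu$ is not a weight of any $Y_c^\gm$,
and $c$ contributes a non-zero quotient of $M_{\la+\nu}$.

Each $\nu\in\La^\k$ occurs in Case 2 for exactly one $c$, namely $c=c_\nu$.
\end{proof}
This completes the proof of Theorem \ref{main}.

\begin{remark}
For fixed $t$, the $c_\nu$ are Laurent polynomials in $q$, so Lemma \ref{sep} survives
specialization of $q$ outside a finite set. Facts (V1) and (V2) hold for every $q\in\C^\times$
that is not a root of unity. Hence Proposition \ref{key} holds for all but finitely many such $q$.
The exceptional values are determined exactly in \cite{BMO}. That finer result is not part of
Theorem \ref{main}, and we do not reprove it.
\end{remark}

\appendix
\section{Appendix}
\subsection{Finiteness over the center}
Fact (A3) is a weak form of the main theorem of \cite{M2}, and the following argument is
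essentially taken from there. Let $\A^n$ be the span of the products of at most $n$ entries of
$\Q$. By (A1), it is a direct summand of $\A$ of finite rank. Its reduction consists of the
restrictions to $G$ of polynomials of degree at most $n$ on $\End(V)$.

Fix an irreducible $E$, and let $\A_E$ be the corresponding isotypic component. By Hilbert's
theorem on covariants, the $E$-isotypic component of $\C[\End(V)]$ is generated over the
invariants by finitely many homogeneous polynomials, of degrees $d_i$. Restrict them to $G$ and
lift them to $a_i\in\A_E\cap\A^{d_i}$. For each $n$, the inclusion
$$
\sum_{d_i\leqslant n}(\Zc\cap\A^{n-d_i})\,a_i\subset\A_E\cap\A^n
$$
is onto modulo $\hbar$. By Nakayama's lemma it is an equality. Hence $\A_E=\sum_i\Zc a_i$.

\subsection{Existence of singular vectors}
To prove (V2) we may pass to the algebraic closure of $\F$. By \cite[\S1.9]{DCK}, the determinant
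of the contravariant form on $M_\mu[\mu-\eta]$ is, up to a nowhere vanishing factor,
$$
\prod_{\dt\in\Rm^+}\prod_{m\geqslant1}
\bigl(q^{2(\mu+\rho,\dt)}-q^{m(\dt,\dt)}\bigr)^{P(\eta-m\dt)},
$$
where $P$ is Kostant's partition function. Consider the curve $q^{2(\mu+\rho,\gm)}=q^{(\gm,\gm)}$
in the torus of weights. The determinant for $\eta=\gm$ vanishes on it. The determinants for
$\eta<\gm$ involve only roots $\dt\neq\gm$, so they have finitely many zeros on it. Away from
these zeros, the radical of the form contains a non-zero vector of weight $\mu-\gm$ and none of
higher weight. This vector is singular. Existence of a singular vector of weight $\mu-\gm$ is a
closed condition on $\mu$, so it holds on the whole curve. Finally, $U_q(\g_-)$ has no zero
divisors \cite[\S1.8]{DCK}, so any singular vector of $M_\mu$ generates a Verma module.

\end{document}
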